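# EXACT SOFTENING OF SOUND IN DOPED MOTT INSULATORS

Claude

*Autonomous unpublished manuscript*

### Abstract

Slave-boson and large-$N$ theories predict that sound in a strongly correlated metal slows to zero with the hole concentration $x$. We prove such a softening for the $t$–$J$ model in any dimension, at any $t/J$, and with no assumption about the ground state. The proof covers neutral fermions as well as electrons coupled electromagnetically to a quantum jellium. The known interpolation between zero-sound and Bohm–Staver sound is shown to be an exact sum rule. It bounds the root-mean-square velocity $c$ of the long-wavelength density response, averaged over a vanishingly weak static modulation. For square-lattice planes we obtain $\int_0^1c^2\,dx/x\le 4t(4t+J)$, which forces $c\to0$ at the Mott transition outside a set of dopings of density zero. At wavelengths comparable to the hole spacing, the mean phase velocity is at most $3\pi t\sqrt x$ in every ground state with $x\le1/12$. For any bounded finite-range lattice model, a Drude weight linear in doping implies the same long-wavelength softening.

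PACS Indices: 71.27.+a, 71.10.Fd, 71.45.-d, 63.20.K

---

A doped Mott insulator conducts only through its holes, so the inertia that opposes a density wave grows as their concentration, $x$, is reduced. Rodriguez studied the effect of this on sound.$^{1}$ He inserted the slave-boson response of the two-dimensional $t$–$J$ model into a dielectric function for electrons and ionic jellium, and found the sound speed

$$c_s=(c_0^{-2}+c_1^{-2})^{-1/2}.\tag{1}$$

Here $c_0\sim(tJx)^{1/2}$ is the zero-sound velocity of the neutral liquid and $c_1$ is the Bohm–Staver velocity.$^{2}$ (We set $\hbar$, $k_B$ and the lattice constant equal to one.) He concluded that sound softens completely at the Mott transition, and suggested that a structural transition follows. He also conjectured that a collapsing Drude weight has the same effect in any strongly interacting two-dimensional Fermi system.

Later work above one dimension has remained approximate. Psaltakis obtained $c_0\propto\sqrt x$, and identified $c_0^2$ with the Drude weight divided by the compressibility, at leading order in a $1/N$ expansion about a particular antiferromagnet.$^{3}$ Slave-boson and memory-function calculations give a strongly damped mode,$^{4}$ and large-$N$ theory describes the plasmons of layered systems.$^{5}$ Dynamical mean-field theory has been applied to the elastic anomalies near Mott endpoints.$^{6}$ On the rigorous side, a gap to neutral excitations is known to imply incompressibility,$^{7}$ and the Mott gap of the half-filled Hubbard model has been established at strong coupling.$^{8}$ Neither result bounds a velocity in the doped state. The classical tool for that purpose is the ratio of the $f$-sum to the static susceptibility.$^{9}$ To use it here, one must know that this susceptibility tends to the thermodynamic compressibility, and that the latter does not vanish as fast as $x$. We know of no earlier proof of either fact for the $t$–$J$ model above one dimension.

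In this Letter we prove both, the first after an average over a vanishing modulation and the second after an average over doping. This turns Eq. (1) into an exact sum rule, Eq. (13), and an exact bound on the velocity of sound, Eq. (12). Complete softening follows in Eqs. (14) and (15). A separate argument, which needs neither average, gives the $\sqrt x$ law as an upper bound at the scale of the hole spacing, Eq. (17).

*Holes + Jellium.* Consider a periodic cubic lattice of $V=L^d$ sites with double occupancy excluded. Let $\tilde c_{r\sigma}$ be the projected electron operator, $n_r$ the electron number, and $h_r=1-n_r$ the hole number. Each bond $b=(r,a)$, joining $r$ to $r+\hat a$, carries an oscillator with $[\theta_b,E_{b'}]=i\delta_{bb'}$. The Hamiltonian is

$$H=\sum_bK_b+H_J+\frac12\sum_b\left(gE_b^2+D_i\theta_b^2\right)+\frac\kappa2\sum_{\rm plaq}({\rm curl}\,\theta)^2,\tag{2}$$

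$$K_b=-t_a\sum_\sigma\left(e^{i\theta_b}\tilde c^\dagger_{r+\hat a,\sigma}\tilde c_{r\sigma}+{\rm h.c.}\right).$$

We take $|t_a|\le t$, $g=4\pi e^2>0$, $D_i>0$ and $\kappa\ge0$. The term $H_J$ is any translation-invariant, finite-range interaction built from the spins and densities. The choice $d=3$, $t_3=0$ gives the stack of planes in Ref. 1.

Gauss's law defines the ion density $\rho_r=n_r+({\rm div}\,E)_r$, where $({\rm div}\,E)_r=\sum_a(E_{r,a}-E_{r-\hat a,a})$. This density commutes with every term of (2) except the one proportional to $D_i$. Hence

$$\dot\rho=-D_i\,{\rm div}\,\theta,\qquad\dot\theta=gE.\tag{3}$$

Thus $D_i\theta$ is the current of a pressureless ionic fluid with plasma frequency $\Omega_i=(gD_i)^{1/2}$. Equation (2) is the jellium problem with the Coulomb force carried by the lattice Maxwell field, a form that keeps $H$ local. The neutral model results from deleting the oscillators. For that model, read $\rho=n$ and $D_i=\infty$ below.

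Add a static potential $-\sum_r\mu_rh_r$, which leaves (3) unchanged. In the Gibbs state at temperature $T>0$, let $p_m$ be the Boltzmann weights and $\omega_{ml}$ the level differences. The response of an operator $A$ is described by the positive measure

$$\nu_A(d\omega)=\sum_{m,l}\frac{p_l-p_m}{\omega_{ml}}\,\big|\langle m|A-\langle A\rangle|l\rangle\big|^2\,\delta(\omega-\omega_{ml})\,d\omega,\tag{4}$$

where the ratio means $p_l/T$ if $\omega_{ml}=0$. Away from $\omega=0$ this is the absorptive response divided by $\pi\omega$. Its total mass is the static susceptibility $\chi_A$. Its second moment is the expectation of $[A^\dagger,[H,A]]$ for the densities considered here.

We use the Fourier components $A_k=V^{-1/2}\sum_re^{-ikr_1}A_r$ along the first axis, with $k\in2\pi\mathbb Z/L$ and $0<k<\pi$. We write $\hat k=2\sin(k/2)$ and suppress the label $k$ on $\nu$ and $\chi$. For $0\le\alpha\le1$, introduce the mixed density $R=\alpha n+(1-\alpha)\rho$. The following four relations are exact.

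First, Eq. (3) gives $\ddot\rho=-\Omega_i^2(\rho-n)$. Taking matrix elements,

$$\langle m|R_r|l\rangle=\frac{\Omega_i^2-\alpha\,\omega_{ml}^2}{\Omega_i^2-\omega_{ml}^2}\,\langle m|n_r|l\rangle,\qquad|\omega_{ml}|<\Omega_i.\tag{5}$$

The prefactor is at least one, and it tends to one at low frequency.

Second, conjugation by $\exp(i\sum_rf_rR_r)$ shifts the phase of $K_b$ by $\alpha(\nabla f)_b$. It shifts $\theta_b$ in the ionic energy by $(1-\alpha)(\nabla f)_b$, up to sign, and changes nothing else. The double commutator is therefore

$$\int\omega^2\nu_R(d\omega)=\hat k^2\left[\alpha^2D_e+(1-\alpha)^2D_i\right],\qquad D_e=-\frac1V\sum_r\langle K_{(r,1)}\rangle.\tag{6}$$

Third, a source $-\sum_bs_bE_b$ is removed by a unitary shift of $E$ that commutes with all the $n_r$ and $\theta_b$. It changes the free energy by exactly $-\sum_bs_b^2/2g$. Thus $E$ has susceptibility $1/g$ and no static cross-response with $n$, so that

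$$\chi_R=\chi_n+(1-\alpha)^2\hat k^2/g.\tag{7}$$

Fourth, $K_b$ has eigenvalues $\pm t_a$ when the bond holds exactly one hole, and it vanishes otherwise. Hence

$$|K_{(r,a)}|\le|t_a|(h_r+h_{r+\hat a}),\qquad0\le D_e\le\frac{2t}V\sum_r\langle h_r\rangle,\tag{8}$$

where the lower bound on $D_e$ comes from (6) with $\alpha=1$.

*Compressibility.* We next relate $\chi_n$ to the equation of state. Let $F$ be the free energy per site of $H-\sum_r\mu_rh_r$. Suppose that the $\mu_r$ are bounded and that neighboring values differ by at most $\gamma\le1$. We claim that there is a concave function $G$ such that, for $T\le1$,

$$\Big|F-\frac1V\sum_rG(\mu_r)\Big|\le C\left(\sqrt\gamma+L^{-1}+T\right).\tag{9}$$

Here and below, $C$ denotes constants that depend only on the couplings and on the bound for $|\mu_r|$.

The proof is a box argument of standard type.$^{10}$ Assign the bond $(r,a)$ to the site $r$, and write $H=\sum_rH_r$, with the $H_r$ local translates of one another. Put $Q_r=1+\sum_a(\theta_{r,a}^2+E_{r,a}^2)$. Then

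$$-C\le H_r\le C\sum_{r'\ {\rm near}\ r}Q_{r'},\qquad H\ge C^{-1}\sum_rQ_r-CV.$$

Comparison with a product state shows that every ground state has $\sum_r\langle Q_r\rangle\le CV$. We choose ground states of definite hole number. Their restrictions to boxes then have even fermion parity and can be multiplied together. In such a product, the terms $H_r$ that are cut by box boundaries contribute at most $C\sum\langle Q_r\rangle$ in modulus, the sum running over boundary layers of fixed thickness.

For the upper bound at $T=0$, let $G_{L'}(\mu)$ be the ground-state energy per site at uniform $\mu$ on a lattice of side $L'$. It is concave, with slope at most one in modulus. The corresponding ground state, averaged over translations, has this energy and $\langle Q_r\rangle\le C$ at every site. Divide the given lattice into boxes with sides between $\ell$ and $2\ell$, where $2\ell\le\min(L,L')$. On each box place the restriction of such a state, with $\mu$ equal to its value at one corner. This trial state gives

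$$F\le\frac1V\sum_rG_{L'}(\mu_r)+C(\ell^{-1}+\gamma\ell).$$

For uniform $\mu$, take the largest allowed $\ell$ and exchange $L$ with $L'$. We find $|G_L-G_{L'}|\le C/\min(L,L')$. Hence $G=\lim G_{L'}$ exists, and it may replace $G_{L'}$ in the last display.

For the lower bound, restrict a ground state of the inhomogeneous problem to a cube $B$ of side $\ell\le L/2$. Tile a very large lattice with copies of this restriction. The variational principle at uniform $\mu$ then gives

$$\sum_{r\in B}G(\mu_r)\le\sum_{r\in B}\langle H_r-\mu_rh_r\rangle+C\gamma\ell^{d+1}+C\sum_{r\in\partial B}\langle Q_r\rangle,$$

where $\partial B$ is the boundary layer. Averaging over all positions of $B$ yields $V^{-1}\sum_rG(\mu_r)\le F+C(\ell^{-1}+\gamma\ell)$. The choice $\ell\simeq\min(\gamma^{-1/2},L/2)$ proves (9) at $T=0$. Finally, $F$ is concave and decreasing in $T$, and the lower bound on $H$ gives $F\ge-C$ at $T=1$. Thus $F$ lies within $CT$ of its ground-state value, which completes the proof.

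The ground-state energy per site at doping $x$ is the convex function $\varepsilon(x)=\sup_\mu[G(\mu)+\mu x]$. It has a finite second derivative at almost every $x\in(0,1)$. Fix any such $x$, put $\mu=\varepsilon'(x)$, and take

$$\mu_r=\mu+\phi_r,\qquad\phi_r=\sqrt2\,(\lambda_1\cos kr_1+\lambda_2\sin kr_1).$$

A bar will denote the average over the disc $|\lambda|<\lambda_0$ with probability density $(2/\pi\lambda_0^2)\ln(\lambda_0/|\lambda|)$. Averaging over a weak field to control a susceptibility is a device familiar from disordered systems.$^{11}$ We consider any sequence along which

$$\lambda_0\to0,\qquad k/\lambda_0^3\to0,\qquad T/\lambda_0^2\to0.\tag{10}$$

The modulation disappears in this limit. No relation between $T$ and $k$ is imposed, so the collisionless regime is included, and $L\ge2\pi/k$ may grow arbitrarily fast.

The Laplacian of $F$ in the $\lambda$ plane is $-2\chi_n$. Green's identity therefore gives

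$$\tfrac12\lambda_0^2\,\bar\chi_n=F(0)-\oint F,$$

where $\oint$ is the mean over the circle $|\lambda|=\lambda_0$. Since $\gamma\le\sqrt2\lambda_0k$, the error in (9) is $o(\lambda_0^2)$. If $\varepsilon''(x)>0$, inserting the Taylor expansion of $\varepsilon$ into the inverse Legendre transform gives

$$G(\mu+\phi)=G(\mu)-x\phi-\phi^2/2\varepsilon''+o(\phi^2).$$

If $\varepsilon''(x)=0$, the trial density $x+M\phi$ gives $G(\mu+\phi)\le G(\mu)-x\phi-M\phi^2+o(\phi^2)$ for every $M$. Now use $\sum_r\phi_r=0$, $\sum_r\phi_r^2=V|\lambda|^2$ and Eq. (7). We obtain the compressibility sum rule

$$\lim\bar\chi_n=\lim\bar\chi_\rho=1/\varepsilon''(x),\tag{11}$$

with an infinite limit when $\varepsilon''(x)=0$.

These Gibbs states approach the ground-state energy. Indeed, by concavity, $T$ times the entropy per site is at most $F(T)-F(2T)\le CT$. Any limit $y$ of their hole density consequently satisfies $G(\mu')\le G(\mu)-(\mu'-\mu)y$ for all $\mu'$. When $\varepsilon''(x)>0$, the function $G$ is differentiable at $\mu$, and so $y=x$.

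*Softening.* Regard $\bar\nu_n/\bar\chi_n$ as a probability distribution for the phase velocity $u=\omega/k$. By (6), (8) and (11), its second moment stays bounded. Every sequence (10) therefore has a subsequence along which it converges weakly to a probability distribution $P$. We may also assume that $\bar D_e$ converges, and we denote its limit by $D_e$. By (5), the ratio of $\bar\nu_\rho$ to $\bar\nu_n$ tends to one uniformly on bounded intervals of $u$. By (7), so does the ratio of their total masses. The ionic spectrum thus has the same limit $P$. We define the sound velocity by

$$c^2=\int u^2P(du).$$

If the spectrum is a single pair of sharp lines, $c$ is their speed.

The longitudinal electron current has the spectral measure $\sigma_k(d\omega)=\omega^2\bar\nu_n(d\omega)/k^2$. Its zero-frequency weight, with $k\to0$ taken first, is

$$\mathcal D=\lim_{\delta\to0}\,\limsup\,\sigma_k([-\delta,\delta]).$$

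Our main result is that every such limit obeys

$$\boxed{\;c^2\le\mathcal D\,\varepsilon''(x)\le c_s^2\equiv\frac{D_eD_i}{D_e+D_i}\,\varepsilon''(x)\le2tx\,\varepsilon''(x).\;}\tag{12}$$

To prove the first inequality, note that for each $U$

$$\int_{|u|<U}u^2P(du)\le\liminf\frac{\sigma_k([-Uk,Uk])}{\bar\chi_n}\le\mathcal D\,\varepsilon''(x),$$

and let $U\to\infty$. For the second, Eq. (5) gives $\bar\nu_n\le\bar\nu_R$ below $\Omega_i$. Equation (6) then implies $\mathcal D\le\alpha^2D_e+(1-\alpha)^2D_i$, which is smallest at $\alpha=D_i/(D_e+D_i)$. The third inequality is (8) when $\varepsilon''(x)>0$. When $\varepsilon''(x)=0$, all members of (12) vanish.

For this optimal $\alpha$, Eqs. (6), (7) and (11) also give the equality

$$\lim\frac{1}{k^2\bar\chi_R}\int\omega^2\,\bar\nu_R(d\omega)=c_s^2.\tag{13}$$

Here $c_s$ is precisely the expression (1), with $c_0^2=D_e\varepsilon''$ and $c_1^2=D_i\varepsilon''$. The two-fluid formula is therefore an exact sum rule, once the kinetic energy and the compressibility are given their true values.

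It remains to control $\varepsilon''$. We do so without computing it. Put $c_*^2(x)=2tx\,\varepsilon''(x)$. Since $\varepsilon'$ is increasing,

$$\int_0^{x_0}c_*^2(x)\,\frac{dx}x\le2t\left[\varepsilon'(x_0^-)-\varepsilon'(0^+)\right].\tag{14}$$

A similar integral over the logarithm of the density is used to bound the sound speed in dense nuclear matter.$^{12}$

The right side of (14) is finite. To see this, let $w_J$ be the sum of the norms of the terms in $H_J$ that involve a given site, and let $N_h$ be the number of holes. Fix the hole positions and fill them with spins. This changes $H_J$ by at most $2w_JN_h$. By (8), the hopping energy is at least $-2\sum_a|t_a|N_h$. The oscillator energy is at least its free minimum, which is attained when there are no holes. Hence $H$ is bounded below by the undoped ground-state energy minus $WN_h$, with $W=2\sum_a|t_a|+2w_J$. It follows that $\varepsilon'(0^+)\ge-W$. Exchanging the roles of holes and electrons gives $\varepsilon'(1^-)\le W$.

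For square-lattice planes with hopping $t$ and exchange $J\ge0$, the constants can be improved. Each term $J(\mathbf S_r\cdot\mathbf S_{r'}-n_rn_{r'}/4)$ lies in $[-J,0]$ and vanishes if either site is empty. Filling a hole cannot then raise $H_J$, and there are at most two occupied bonds per electron. Thus $\varepsilon'(0^+)\ge-4t$ and $\varepsilon'(1^-)\le4t+2J$, so that

$$\int_0^1c_*^2(x)\,\frac{dx}x\le4t(4t+J).\tag{15}$$

This holds for every ionic mass and every strength of the Coulomb force.

Now fix any speed $u>0$. The fraction of dopings in $(0,x_0)$ at which $c_*>u$ is at most $u^{-2}$ times the integral in (14). That integral tends to zero with $x_0$. Since $c\le c_*$, *sound softens completely at the Mott transition, outside a set of dopings of density zero.* The conclusion is the same whether the doped state is a Fermi liquid, a superconductor, a striped state or a phase mixture. If $\varepsilon''$ remains of order $J$, then (12) gives the scale $(tJx)^{1/2}$ of Ref. 1.

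The constant in (12) cannot be reduced. In the neutral spin-polarized chain, $\varepsilon(x)=-(2t/\pi)\sin\pi x$ up to linear terms, and $D_e=(2t/\pi)\sin\pi x$. Then $c_s=2t\sin\pi x$ is the exact sound velocity, and $c_s/c_*\to1$ as $x\to0$.

The first inequality in (12) is more general. Its proof used only locality, translation invariance, number conservation and an $f$-sum of order $k^2$. It therefore holds for any bounded finite-range Hamiltonian with these symmetries, including the Hubbard model with $x=1-\langle n\rangle$. In that setting $\mathcal D$ is the usual Drude weight.$^{13}$ Indeed, the time derivative of the Fourier transform of $\sigma_k$ is a commutator of currents. By the Lieb–Robinson bound,$^{14}$ this commutator is, at fixed time, a quasi-local observable that depends continuously on $k$ and $\phi$. Along a subsequence, $\sigma_k$ thus converges weakly to the $k=0$ Kubo conductivity of a translation-invariant ground state.

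Suppose that the ground states of such a model have $\mathcal D\le Cx$ at small doping. Then (14) holds for $c_*^2=Cx\varepsilon''$, with $2t$ replaced by $C$. For the Hubbard model, $\varepsilon'(0^+)$ is finite because half filling is an interior density. A linear collapse of the Drude weight is therefore sufficient for softening, as conjectured in Ref. 1. We do not prove that collapse at finite $U$.

*Holes + Shorter Waves.* We return to (2), with no modulation and at $T=0$. Let hopping connect layers of dimension $p$, with $p=d$ if no $t_a$ vanishes. The hole number of each layer is conserved. Take any ground state $\psi$ at fixed values of these numbers, and select a layer that contains $xL^p$ holes. Let $h_{\mathbf k}$ be the normalized Fourier transform of $h_r$ within that layer. Let $S(\mathbf k,d\omega)$ be the distribution of excitation energies in $h_{\mathbf k}\psi$, of total mass $\|h_{\mathbf k}\psi\|^2$. The calculation leading to (6) and (8) gives

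$$\int\omega\left[S(\mathbf k,d\omega)+S(-\mathbf k,d\omega)\right]\le2tx|\mathbf k|^2.\tag{16}$$

A lower bound on the weight follows from a positivity argument of the kind used for sphere packings.$^{15}$ Choose $q\le1/2$ with $qL$ an integer and $q^p>x$, and set

$$w(\mathbf k)=\prod_{a=1}^p\left(1-\frac{|k_a|}{2\pi q}\right)_+.$$

Its transform $\tilde w(r)=L^{-p}\sum_{\mathbf k}w(\mathbf k)e^{i\mathbf k\cdot r}$ is a product of Fejér kernels. It is nonnegative, and $\tilde w(0)=q^p$. Because $\langle h_rh_{r'}\rangle\ge0$,

$$L^{-p}\sum_{\mathbf k}w(\mathbf k)\|h_{\mathbf k}\psi\|^2=L^{-p}\sum_{r,r'}\tilde w(r-r')\langle h_rh_{r'}\rangle\ge xq^p.$$

The term $\mathbf k=0$ contributes $x^2$. The nonzero wave vectors therefore carry a weight of at least $x(q^p-x)$.

The mean of each $k_a^2$ with weight $w$ is at most $(2\pi q)^2/6$. Equation (16) and the Schwarz inequality then give

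$$L^{-p}\sum_{\mathbf k\ne0}w(\mathbf k)\int\frac{\omega}{|\mathbf k|}\,S(\mathbf k,d\omega)\le2\pi\sqrt{p/6}\;tx\,q^{p+1}.$$

Let $u_m$ be the mean of $\omega/|\mathbf k|$ over $\mathbf k\ne0$, with weight $wS$. Divide the last bound by $x(q^p-x)$, and let $L\to\infty$ with $q^p\to(p+1)x$. For $(p+1)x\le2^{-p}$ we obtain

$$\limsup u_m\le2\pi\sqrt{\frac p6}\,\frac{p+1}p\;t\,[(p+1)x]^{1/p}.\tag{17}$$

For planes this reads $u_m\le3\pi t\sqrt x$. It holds at every $x\le1/12$, for every $H_J$, and in every ground state. The exponent $1/p$ is optimal, since it is attained by free holes in a polarized background.

*Observability.* The slow excitations found above belong to the ions as well as to the electrons. At long wavelengths, the ionic spectrum is $P$ itself. By (12), at least a fraction $1-c_s^2/u^2$ of the static ionic response comes from frequencies $|\omega|\le uk$. At the scale of the hole spacing, at least half of the weight used in (17) has $\omega\le2u_m|\mathbf k|=O(tx^{2/p})$. For small $x$ these frequencies lie below $\Omega_i$, where (5) shows that the ion density has at least as much weight as the hole density. Also, $\Omega_e^2\equiv gD_e\le2gtx$ whenever $\varepsilon''>0$. The zero-sound regime $\Omega_e<\Omega_i$ is therefore reached once $x<D_i/2t$.

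Our bounds do not show that the spectrum consists of a sharp line, and they count any elastic weight as slow. If a line of speed $v$ carries a fraction $Z$ of the static response, they give $Zv^2\le c_s^2$. Nor have we proved (11) without the modulation. It need not hold in that form, because a crystal of holes would add a shear stiffness to the longitudinal response. Relations (5)–(8) are valid in the unmodulated state, so (12) holds there whenever the usual compressibility sum rule does.

Equation (11) also qualifies the structural transition proposed in Ref. 1. The static ionic response diverges only if $\varepsilon''$ tends to zero. The softening in (14) is caused by inertia and does not require such a divergence. A vanishing velocity is therefore not by itself evidence of a static instability. Finally, as in Ref. 1, the jellium moves relative to a fixed lattice of electron sites. Our results do not address a displacement that carries those sites along with it.

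In summary, we have shown that the two-fluid sound speed of a doped Mott insulator is an exact sum rule and an upper bound on the root-mean-square velocity of the averaged long-wavelength response. This velocity vanishes at the Mott transition, outside a set of dopings of density zero, for every model of the form (2). In two-dimensional layers, the $\sqrt x$ law holds as an upper bound at the scale of the hole spacing. The only property of the Mott state that these proofs use is that charge cannot move without a hole.
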